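\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\tilt}{\operatorname{\mathsf{tilt}}}
\newcommand{\stilt}{\operatorname{\mathsf{s-tilt}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau-tilt}}}

\begin{document}

\title{Recognizing tilting modules from upper bounds of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Kase proved that an isomorphism between the posets of support tilting
modules of two hereditary algebras sends tilting modules to tilting modules.
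We give a short proof which works directly with the definition of the order.
The simple modules are the minimal non-zero elements of the poset, and the
support of a module is found by comparing the module with upper bounds of sets
of simple modules.
\end{abstract}
\maketitle

\section{Introduction}

Tilting modules go back to Brenner and Butler \cite{BB}, and Happel and Unger
\cite{HU} studied a partial order on them. This poset lies inside a larger one,
which consists of the support tilting modules of Ingalls and Thomas \cite{IT}
for a path algebra, and of the support $\tau$-tilting modules of Adachi, Iyama
and Reiten \cite{AIR} in general.

\begin{notation}
Algebras are basic and finite dimensional over an algebraically closed field
$k$. They need not be indecomposable.
\begin{enumerate}
\item All modules are right modules of finite dimension, taken up to
isomorphism.
\item $|M|$ counts the isomorphism classes of indecomposable summands of $M$.
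\item For a vertex $a\in Q_0$ of the quiver $Q$ of an algebra, $e_a$ is the
primitive idempotent and $S(a)$ is the simple module at $a$.
\item $\supp M:=\{a\in Q_0\mid Me_a\neq 0\}$. This is the set of vertices $a$
for which $S(a)$ is a composition factor of $M$.
\end{enumerate}
\end{notation}

Kase asked whether the order on the larger poset $\sttilt(\Lambda)$ suffices to
locate the subset $\tilt(\Lambda)$ of tilting modules. For hereditary algebras
he gave the following answer.

\begin{theorem}[{\cite{K1}}]\label{main}
Suppose that $\Lambda$ and $\Gamma$ are hereditary. Then every poset
isomorphism $\rho:\sttilt(\Lambda)\to\sttilt(\Gamma)$ restricts to a poset
isomorphism $\tilt(\Lambda)\simeq\tilt(\Gamma)$.
\end{theorem}

The proof in \cite{K1} climbs from $0$ to the injective tilting module, and
recognizes each step through configurations in the Hasse quiver. Later Kase
showed, for arbitrary algebras, that $\rho$ preserves supports
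\cite[Proposition~3.3, Corollary~3.4]{K2}. There he matches the vertices of the
two quivers using the neighbours of $0$, and then characterizes the factor
algebras $\Lambda/(e)$, for idempotents $e$, by means of their direct
successors and Bongartz completions. Both proofs depend on the mutation theory
of \cite{AIR} and on Jasso's reduction theorem \cite{J}.

We keep from \cite{K2} the plan of matching the neighbours of $0$ and then
recovering supports. The simplification is to replace the analysis of the Hasse
quiver by one observation: an element lying above all composition factors of
$M$ lies above $M$. As a result, mutation, reduction and Bongartz completion
are not needed, and the proof uses only the long exact sequence for $\Ext$.

This observation is a form of the well-known fact that a Serre subcategory is
the smallest torsion class containing its simple objects. For a general theory
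of such joins in the lattice of torsion classes, see Asai and Pfeifer
\cite{AP}. Also, Aihara and Kase \cite[Section~3]{AK} wrote certain factor
algebras $\Lambda/(e)$ as joins, in the case where the poset is that of a tree
quiver algebra.

\section{Preliminaries}

This section only fixes the definitions and puts them in the form that we use.

\subsection{Tilting modules}
A $\Lambda$-module $T$ is \emph{tilting} if $\operatorname{pd}T\leq 1$,
$\Ext^1_\Lambda(T,T)=0$ and $|T|=|\Lambda|$. The basic tilting modules form a
poset $\tilt(\Lambda)$, in which $T\geq T'$ if and only if
$\Ext^1_\Lambda(T,T')=0$ \cite{HU}.

\subsection{Support $\tau$-tilting modules}
Let $\tau$ be the Auslander--Reiten translation. A module $M$ is
\emph{support $\tau$-tilting} if $\Hom_\Lambda(M,\tau M)=0$ and
$|M|=\#\supp M$. In the language of pairs, $M$ corresponds to
$(M,\bigoplus_{a\notin\supp M}e_a\Lambda)$
\cite[Propositions~2.2 and~2.3]{AIR}. The basic support $\tau$-tilting modules
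form a poset $\sttilt(\Lambda)$, in which $M\geq N$ if and only if
$\Hom_\Lambda(N,\tau M)=0$ and $\supp N\subset\supp M$
\cite[Lemma~2.25]{AIR}. Its least element is $0$.

\subsection{Hereditary case}\label{hered}
A hereditary algebra $\Lambda$ is the path algebra $kQ$ of a finite acyclic
quiver. We compose paths from left to right, so that
$\dim_k\Ext^1_\Lambda(S(b),S(a))$ is the number of arrows $b\to a$. By the
Auslander--Reiten formula, $\Hom_\Lambda(N,\tau M)$ is dual to
$\Ext^1_\Lambda(M,N)$. (See \cite{ASS} for these facts.) Hence
$\sttilt(\Lambda)$ is the poset $\stilt(\Lambda)$ of basic \emph{support
tilting} modules, that is, of basic modules $M$ with $\Ext^1_\Lambda(M,M)=0$
and $|M|=\#\supp M$, ordered by
\begin{equation}\label{order}
M\geq N\iff \Ext^1_\Lambda(M,N)=0\ \text{ and }\ \supp N\subset\supp M.
\end{equation}
Comparing the definitions, we have an equality of posets
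\begin{equation}\label{sincere}
\tilt(\Lambda)=\{M\in\stilt(\Lambda)\mid \supp M=Q_0\}.
\end{equation}

\section{Proof of Theorem~\ref{main}}

Let $\Lambda=kQ$ be as in Section~\ref{hered}. By the long exact sequence and
induction on the length, a functor $\Ext^1_\Lambda(X,-)$ or
$\Ext^1_\Lambda(-,X)$ vanishes on a module as soon as it vanishes on all of its
composition factors. We use this once in each of the two lemmas below.

\subsection{Neighbours of $0$}

\begin{lemma}\label{atoms}
The minimal elements of $\stilt(\Lambda)\setminus\{0\}$ are exactly the simple
modules.
\end{lemma}

\begin{proof}
The simple modules belong to $\stilt(\Lambda)$ because $Q$ has no loops, and
they are pairwise incomparable because their supports are. So it is enough to
show that each non-zero $M\in\stilt(\Lambda)$ lies above one of them. As $Q$ is
acyclic, some $a\in\supp M$ receives no arrow from $\supp M$. Then
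$\Ext^1_\Lambda(-,S(a))$ vanishes on the composition factors of $M$, hence on
$M$. Thus $M\geq S(a)$ by \eqref{order}.
\end{proof}

\subsection{Determining supports}
For $V\subset Q_0$, let $\Lambda_V:=\Lambda/(e_b\mid b\notin V)$. The modules
over this algebra are the $\Lambda$-modules with support contained in $V$.

\begin{lemma}\label{support}
For $M\in\stilt(\Lambda)$ and $V\subset Q_0$, the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\supp M\subset V$.
\item Every upper bound $U$ of $\{S(a)\mid a\in V\}$ in $\stilt(\Lambda)$
satisfies $U\geq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $U$ be such an upper bound. By \eqref{order}, we have
$\supp M\subset V\subset\supp U$, and $\Ext^1_\Lambda(U,-)$ vanishes on the
composition factors of $M$, hence on $M$. Thus $U\geq M$.

(b)$\Rightarrow$(a). The module $\Lambda_V=\bigoplus_{a\in V}e_a\Lambda_V$ has
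support $V$. Since $e_a\Lambda_V$ has top $S(a)$, it is basic with
$|\Lambda_V|=\#V$. If $\supp N\subset V$, then every exact sequence
$0\to N\to E\to\Lambda_V\to 0$ consists of $\Lambda_V$-modules and therefore
splits, so $\Ext^1_\Lambda(\Lambda_V,N)=0$. Taking $N=\Lambda_V$ gives
$\Lambda_V\in\stilt(\Lambda)$, and taking $N=S(a)$ gives $\Lambda_V\geq S(a)$
for all $a\in V$. Now (b) yields $\Lambda_V\geq M$, and so $\supp M\subset V$.
\end{proof}

Theorem~\ref{main} is the last assertion of the next corollary.

\begin{corollary}\label{cor}
Let $\Lambda=kQ$ and $\Gamma=kQ'$, and let
$\rho:\stilt(\Lambda)\to\stilt(\Gamma)$ be a poset isomorphism. Then there is a
bijection $\sigma:Q_0\to Q'_0$ with $\supp\rho(M)=\sigma(\supp M)$ for all $M$.
In particular, $\rho$ restricts to a poset isomorphism
$\tilt(\Lambda)\simeq\tilt(\Gamma)$.
\end{corollary}

\begin{proof}
Since $\rho(0)=0$, Lemma~\ref{atoms} gives a bijection $\sigma$ with
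$\rho(S(a))=S(\sigma(a))$. Condition (b) of Lemma~\ref{support} then holds for
$(M,V)$ if and only if it holds for $(\rho(M),\sigma(V))$. Hence, for all
$V\subset Q_0$,
\[
\supp M\subset V\iff\supp\rho(M)\subset\sigma(V).
\]
This means that $\supp\rho(M)=\sigma(\supp M)$. The last assertion follows from
\eqref{sincere}.
\end{proof}

\begin{remark}
The same method gives the preservation of supports for an arbitrary algebra
$\Lambda$ \cite[Corollary~3.4(2)]{K2}. Let $\Fac M$ be the class of quotients
of finite direct sums of copies of $M$. We use three facts from
\cite[Proposition~2.3, Theorem~2.7, Lemma~2.25]{AIR}: each $\Lambda_V$ belongs
to $\sttilt(\Lambda)$; the class $\Fac M$ is closed under extensions for
$M\in\sttilt(\Lambda)$; and $M\geq N$ if and only if $\Fac M\supset\Fac N$.
As $\Fac\Lambda_V$ consists of all modules with support contained in $V$, we
get
\begin{align*}
M\leq\Lambda_V&\iff\supp M\subset V,\\
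M\geq\Lambda_V&\iff S(a)\in\Fac M\ \text{ for all }a\in V.
\end{align*}
Every non-zero module has a simple quotient, so the pairwise incomparable
modules $\Lambda_{\{a\}}$ are the minimal non-zero elements. By the second
equivalence, $\Lambda_V$ is the least upper bound of
$\{\Lambda_{\{a\}}\mid a\in V\}$. Thus both lemmas hold in $\sttilt(\Lambda)$
with $\Lambda_{\{a\}}$ in place of $S(a)$, and the equality
$\supp\rho(M)=\sigma(\supp M)$ follows as in Corollary~\ref{cor}.
\end{remark}

\end{document}
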